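# The Lukacs–Olkin–Rubin theorem without densities and without invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be independent random positive definite matrices, at least one of which is not concentrated on an affine hyperplane. We prove that $X+Y$ and $(X+Y)^{-1/2}X(X+Y)^{-1/2}$ are independent if and only if $X$ and $Y$ are Wishart with the same scale parameter. No densities, moments or invariance are assumed. More generally, we solve the same problem on every homogeneous cone and for every measurable division algorithm. Only Riesz laws occur. This answers two questions of Kołodziejek.

## 1. Introduction

Lukacs [Lu] proved that independent, positive, nonconstant random variables whose sum and quotient are independent have gamma laws with a common scale. We study the multivariate problem.

Let $\Omega\subset\mathbb R^n$ be a *homogeneous cone*: an open convex cone, containing no line, on which $G=\{g\in GL_n(\mathbb R):g\Omega=\Omega\}$ acts transitively. Examples are the positive definite matrices and all other symmetric cones. Fix $e\in\Omega$. A *division algorithm* is given by a Borel map $w:\Omega\to G$ with $w(v)e=v$. For independent $\Omega$-valued $X,Y$ put
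$$V=X+Y,\qquad U=w(V)^{-1}X .$$
The problem is to determine when $U$ and $V$ are independent.

### Previous results

The known characterizations need one of two extra hypotheses.

*Invariance.* Olkin and Rubin [OR] for matrices, and Casalis and Letac [CL] for symmetric cones, characterized the Wishart laws assuming that the law of $U$ is invariant under the rotations of the cone. See [BHM] for a class of homogeneous cones.

*Strictly positive densities.* For the symmetric square root, Bobecka and Wesołowski [BW] characterized the Wishart laws assuming twice differentiable, strictly positive densities. In rank greater than 2, Kołodziejek [K1] weakened differentiability to continuity, and Gselmann [Gs] weakened it to measurability. With smooth positive densities, the Cholesky algorithm characterizes the Riesz laws [HLZ], [Bo]. Kołodziejek [K2] treated continuous positive densities and differentiable algorithms with $w(sv)=sw(v)$. He reduced that case to a functional equation, whose solutions were known for the two algorithms just mentioned.

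Two problems are stated in [K2]. The first also appears in [K1].

1. Can invariance and the existence of densities be removed simultaneously?
2. Does some division algorithm characterize laws other than Wishart or Riesz laws?

We show that the answers are yes and no, respectively.

### New results

Let $\Omega^*$ be the open dual cone. A *triangular group* is a connected Lie subgroup $T\subset G$ that is triangular in some basis and transitive on $\Omega$. Such groups exist, act simply transitively, and are mutually conjugate [V2]. The *Cholesky algorithm* of $T$ is the unique algorithm with values in $T$.

A *power function* for $T$ is a continuous $f:\Omega\to(0,\infty)$ such that $(f\circ t)/f$ is constant for each $t\in T$. A *Riesz law* is a law on $\Omega$ with density $f(x)e^{-\langle\lambda,x\rangle}$, where $f$ is a power function and $\lambda\in\Omega^*$. For continuous positive $f_1,f_2$ define the closed subgroup
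$$\Gamma(f_1,f_2)=\{g\in G:\ (f_1\circ g)/f_1\text{ and }(f_2\circ g)/f_2\text{ are constant}\}.$$
A random vector is *nondegenerate* if it is not concentrated on an affine hyperplane.

**Theorem 1.** *Let $\Omega$ be a homogeneous cone and $w$ any division algorithm. Let $X,Y$ be independent and $\Omega$-valued, with at least one of them nondegenerate. Then $U$ and $V$ are independent if and only if both of the following hold.*

*(a) $X$ and $Y$ have Riesz densities $f_1(x)e^{-\langle\lambda,x\rangle}$ and $f_2(x)e^{-\langle\lambda,x\rangle}$, with the same triangular group and the same $\lambda\in\Omega^*$.*

*(b) There is $k\in G$ such that $w(v)\in\Gamma(f_1,f_2)k$ for Lebesgue-almost every $v$.*

Suppose now that $\Omega$ is an irreducible symmetric cone, that is, the cone of a simple Euclidean Jordan algebra of rank $r$, with unit $e$ and quadratic representation $P$. Triangular groups then come from Jordan frames. The power functions are the positive multiples of
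$$\Delta_s=\Delta_1^{s_1-s_2}\cdots\Delta_{r-1}^{s_{r-1}-s_r}\Delta_r^{s_r},\qquad s\in\mathbb R^r,$$
where $\Delta_j$ are the principal minors of the frame [FK, Ch. VI–VII]. The *Wishart laws* on $\Omega$ are the Riesz laws with $f=c\det^{\,p-n/r}$, $p>n/r-1$.

**Corollary 2.** *Let $\Omega$ be an irreducible symmetric cone and $X,Y$ as in Theorem 1.*

*(i) $P(V^{-1/2})X$ is independent of $V$ if and only if $X,Y$ are Wishart with the same $\lambda$.*

*(ii) For a Cholesky algorithm, $U$ is independent of $V$ if and only if $X,Y$ are Riesz for that triangular group, with the same $\lambda$.*

*(iii) An algorithm $w$ admits such a pair $X,Y$, not both Wishart, with $U$ independent of $V$, if and only if $w(v)\mathcal F$ is almost everywhere constant for some face $\mathcal F\ne\{0\},\overline\Omega$ of $\overline\Omega$.*

The main step is a regularity theorem in which no algorithm appears. Call a Borel function $I$ on $\Omega\times\Omega$, possibly vector-valued, *invariant* if $I(gx,gy)=I(x,y)$ for all $g\in G$. Consider the condition

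**(L)** $I(X,Y)$ is independent of $V$ for every invariant $I$.

Since $I(X,Y)=I(U,e-U)$, independence of $U$ and $V$ for any one algorithm implies (L).

**Theorem 3.** *Let $X,Y$ be independent with values in a homogeneous cone $\Omega$, with at least one of them nondegenerate. If (L) holds, then $X,Y$ have densities $f_1(x)e^{-\langle\lambda,x\rangle}$ and $f_2(x)e^{-\langle\lambda,x\rangle}$, where $\lambda\in\Omega^*$ and $f_1,f_2$ are continuous, strictly positive and homogeneous on $\Omega$.*

On an irreducible symmetric cone, (L) says that the roots $t$ of $\det(X-tV)=0$, the roots used in multivariate analysis of variance, are independent of $V$. Let $K$ be the stabilizer of $e$ in the identity component $G^0$.

**Corollary 4.** *Let $X$ be nondegenerate in an irreducible symmetric cone $\Omega$. There is an $\Omega$-valued $Y$, independent of $X$, for which these roots are independent of $X+Y$, if and only if $X$ has a density*
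$$e^{-\langle\lambda,x\rangle}\int_K\Delta_s(kx)\,\sigma(dk)$$
*with $\lambda\in\Omega^*$, $s\in\mathbb R^r$ and $\sigma$ a finite positive measure.*

Nondegeneracy cannot be dropped. Diagonal matrices with independent gamma entries of a common scale have the independence property in Corollary 2(i). As in [BW], [K1] and [K2], our variables lie in the open cone. We do not treat laws on its boundary, which [CL] covers under the invariance hypothesis.

The idea of the proof is to weight the law of $(X,Y)$ exponentially, as Lukacs did, and also by a large power of the determinant of $Y$. The rescaled $Y$ then obeys a law of large numbers. Condition (L) gives differential equations for the limit. Solving them produces a convolution identity that forces densities to exist.

## 2. Standard facts

Write $x\le y$ if $y-x\in\overline\Omega$. Order intervals are compact. For $x\in\Omega$ put
$$\varphi(x)=\int_{\Omega^*}e^{-\langle\theta,x\rangle}d\theta,\qquad \delta(x)=\frac{\varphi(e)}{\varphi(x)},\qquad x^*=\nabla\log\delta(x),\qquad H(x)=-\nabla^2\log\delta(x).$$
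On an irreducible symmetric cone, $\delta=\det^{n/r}$ and $x^*=\frac nr x^{-1}$. We use the following results.

**(C1)** [FK, §I.3] The function $\delta$ is smooth and increasing, tends to $0$ at $\partial\Omega$, and satisfies $\delta(gx)=|\operatorname{Det}g|\,\delta(x)$. In particular $\delta(x)\le C|x|^n$. Likewise, $\int_\Omega e^{-\langle\theta,x\rangle}dx\to\infty$ as $\theta\in\Omega^*$ tends to a point of $\partial\Omega^*$.

**(C2)** [FK, §§I.3–I.4] We have $x^*\in\Omega^*$, $H(x)$ is positive definite, and
$$H(x)x=x^*,\qquad (gx)^*=g^{-\top}x^*,\qquad H(gx)=g^{-\top}H(x)g^{-1}.$$
Thus $H$ is a $G$-invariant Riemannian metric, and $x\mapsto x^*$ is injective.

**(C3)** [TT] Every face of $\overline\Omega$ is exposed: it equals $\overline\Omega\cap\xi^\perp$ for some $\xi\in\overline{\Omega^*}$.

**(C4)** [V1], [V2, Ch. I] The identity component of a real linear algebraic group is a product $TC$ of a connected triangular subgroup $T$ and a compact subgroup $C$.

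Substituting $x=gz$, where $ge=y$, gives
$$\int_\Omega\delta(x)^{a-1}e^{-\langle y^*,x\rangle}dx=\gamma_a\,\delta(y)^a\qquad(a\ge1,\ y\in\Omega),\tag{1}$$
with $0<\gamma_a<\infty$.

## 3. Tilting by determinants

In Sections 3–5 we assume the hypotheses of Theorem 3. By symmetry we may assume that $X$ is nondegenerate.

For $a,b\ge0$ and $\theta\in\Omega^*$, let $\mathbb P_{a,b,\theta}$ be the probability measure whose density with respect to $\mathbb P$ is proportional to
$$\delta(X)^a\delta(Y)^be^{-\langle\theta,X+Y\rangle}.$$
This weight is positive and bounded, so no moment assumption is needed. Under $\mathbb P_{a,b,\theta}$ the variables $X,Y$ are independent and have all moments. The law of $X$ does not depend on $b$, and the law of $Y$ does not depend on $a$.

The ratios $R=\delta(X)/\delta(V)$ and $S=\delta(Y)/\delta(V)$ are invariant and lie in $(0,1]$. The weight equals $R^aS^b\cdot\delta(V)^{a+b}e^{-\langle\theta,V\rangle}$. Hence (L) gives, for invariant $I=I(X,Y)$ and bounded Borel $h$,
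$$\mathbb E_{a,b,\theta}\,h(I)=\frac{\mathbb E[h(I)R^aS^b]}{\mathbb E[R^aS^b]}.\tag{2}$$
In particular, **the law of an invariant under $\mathbb P_{a,b,\theta}$ does not depend on $\theta$.**

Put $L_a(\theta)=\mathbb E[\delta(X)^ae^{-\langle\theta,X\rangle}]$. Define $M_a$ and $N_a$ in the same way from $Y$ and $V$.

**Lemma 5.** *There are a smooth function $\psi$ on $\Omega^*$ and positive constants $c_a,c'_b$ such that*
$$L_a=c_aL_0e^{-a\psi},\qquad M_b=c_b'M_0e^{-b\psi}\qquad(a,b\ge0).\tag{3}$$

*Proof.* By (L), $L_aM_b=\mathbb E[R^aS^b]\,N_{a+b}$. Fix $\theta_0$ and let $\alpha_a=\log(L_a(\theta)/L_a(\theta_0))$. Define $\beta_a$ and $\nu_a$ similarly from $M_a$ and $N_a$. Then $\alpha_a+\beta_b=\nu_{a+b}$. It follows that
$$\alpha_a-\alpha_0=\beta_a-\beta_0=\nu_a-\nu_0$$
is additive in $a$. It is continuous in $a\ge0$ by dominated convergence. So it equals $-a\psi(\theta)$, where $\psi=\alpha_0-\alpha_1$. ∎

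Set
$$m=\nabla\psi,\qquad \Sigma=-\nabla^2\psi,\qquad m_X=-\nabla\log L_0,\qquad\Sigma_X=\nabla^2\log L_0 .$$
By (3), under $\mathbb P_{a,b,\theta}$,
$$\mathbb E X=m_X(\theta)+a\,m(\theta),\qquad \operatorname{Cov}X=\Sigma_X(\theta)+a\,\Sigma(\theta).\tag{4}$$
The analogous formulas hold for $Y$, with the same $m$ and $\Sigma$. Consequently $m(\theta)\in\overline\Omega$, the matrix $\Sigma(\theta)$ is positive semidefinite, and
$$Y/b\longrightarrow m(\theta)\quad\text{in probability under }\mathbb P_{a,b,\theta},\text{ as }b\to\infty.\tag{5}$$

## 4. The limit lies in the open cone

**Proposition 6.** *We have $m(\theta)\in\Omega$ for every $\theta\in\Omega^*$.*

*Proof.* Suppose that $m(\theta_0)\in\partial\Omega$. We show that $X$ is concentrated on an affine hyperplane. Let
$$\Phi_\theta=\{\xi\in\overline{\Omega^*}:\langle\xi,m(\theta)\rangle=0\}.$$
This is a closed convex cone, and $\Phi_{\theta_0}\ne\{0\}$.

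*Step 1: the functionals in $\Phi_\theta$ are bounded on $X$ and $Y$.* Fix $\theta$, and let $\pi$ be the orthogonal projection onto $\operatorname{span}\Phi_\theta$. For $\xi\in\Phi_\theta$, the function $t\mapsto\psi(\theta+t\xi)$ on $[0,\infty)$ is concave and nondecreasing, with derivative zero at $0$. It is therefore constant. By (3), $\mathbb E_{a,b,\theta}\,e^{-\langle\xi,X\rangle}$ does not depend on $a$. Since $\Phi_\theta$ has interior in its span, the law of $\pi X$ does not depend on $a$. Likewise the law of $\pi Y$ does not depend on $b$.

Choose $d>0$ with $\mathbb P(RS>2d)>0$. By (2),
$$\mathbb P_{a,a,\theta}(RS<d)\le 2^{-a}/\mathbb P(RS>2d)\longrightarrow0\qquad(a\to\infty).$$
The set $\{u\in\Omega:u\le e,\ \delta(u)\ge d\}$ is compact in $\Omega$, so its elements satisfy $u\ge ce$ for some $c>0$. Mapping $V$ to $e$ by an element of $G$, we see that $RS\ge d$ implies $X\ge cV$ and $Y\ge cV$. Hence the event
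$$\langle\xi,X\rangle\ge c\langle\xi,Y\rangle\quad\text{and}\quad\langle\xi,Y\rangle\ge c\langle\xi,X\rangle\quad\text{for all }\xi\in\Phi_\theta$$
has $\mathbb P_{a,a,\theta}$-probability tending to $1$. This event depends only on $(\pi X,\pi Y)$, so its probability does not depend on $a$. It therefore holds almost surely.

By independence and Fubini's theorem, there is $x_1\in\Omega$ such that almost surely
$$c\langle\xi,x_1\rangle\le\langle\xi,Y\rangle\le c^{-1}\langle\xi,x_1\rangle\qquad(\xi\in\Phi_\theta).\tag{6}$$
A similar bound holds for $X$. Thus $\pi X$ and $\pi Y$ are bounded.

By (4), boundedness of $\langle\xi,X\rangle$ forces $\langle\xi,m(\theta')\rangle=0$ for every $\theta'$. So $\Phi_\theta=\Phi$ does not depend on $\theta$.

*Step 2: the face containing $m$.* Let $\mathcal F=\overline\Omega\cap\Phi^\perp$. For each $\theta$, this is the smallest exposed face containing $m(\theta)$. By (C3), $m(\theta)$ lies in the relative interior of $\mathcal F$.

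Let $Q$ be the orthogonal projection onto $\mathcal F^\perp$, a space that contains $\Phi$. Since $\nabla\psi\in\mathcal F$ everywhere, $\psi(\theta+\xi)=\psi(\theta)$ for small $\xi\in\mathcal F^\perp$. By (3), the law of $(X,QY)$ under $\mathbb P_{0,b,\theta}$ does not depend on $b$.

Write $z\succ0$ if $\langle\xi,z\rangle>0$ for all $\xi\in\Phi\setminus\{0\}$. This is an open condition on $\pi z$. Moreover,
$$z\succ0\quad\Longrightarrow\quad z+t\,m(\theta)\in\Omega\ \text{ for all large }t.\tag{7}$$
Otherwise there would be $t_j\to\infty$ and unit vectors $\xi_j\in\overline{\Omega^*}$ with $\langle\xi_j,z+t_jm(\theta)\rangle\le0$. A limit point $\xi$ would lie in $\Phi$ and satisfy $\langle\xi,z\rangle\le0$.

*Step 3: the invariant $\langle Y^*,X\rangle$ concentrates.* Support functions of compact sets are differentiable almost everywhere. So we can choose $\eta\in\Phi$ such that $\langle\eta,\cdot\rangle$ has unique minimizers $x_0$ and $y_0$ on the supports of $\pi X$ and $\pi Y$, respectively. By (6), $y_0\succ0$. Choose $C>0$ with $Cy_0\pm x_0\succ0$.

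Fix $\varepsilon\in(0,1/4)$. Under $\mathbb P_{0,0,\theta_0+t\eta}$, the pair $(\pi X,\pi Y)$ tends to $(x_0,y_0)$ in probability as $t\to\infty$. We can therefore fix $\theta$ such that
$$\varepsilon y_0\pm(X-x_0)\succ0,\qquad \varepsilon y_0\pm(QY-y_0)\succ0\tag{8}$$
with $\mathbb P_{0,0,\theta}$-probability greater than $1-\varepsilon$.

Write $m=m(\theta)$ and $y_b=y_0+bm$. By (7), for large $b$ we have $y_b\in\Omega$ and $-Cy_b\le x_0\le Cy_b$. Also
$$\varepsilon y_b\pm(Y-y_b)=\Big[\varepsilon y_0\pm(QY-y_0)+\tfrac{\varepsilon b}2m\Big]+b\Big[\tfrac\varepsilon2m\pm\Big(\tfrac{Y-QY}b-m\Big)\Big].$$
The second bracket lies in $\operatorname{span}\mathcal F$. By (5) and Step 2, it lies in $\mathcal F$ with $\mathbb P_{0,b,\theta}$-probability tending to $1$. The first bracket and $\varepsilon y_b\pm(X-x_0)$ are controlled by (7) and (8), because the law of $(X,QY)$ is fixed. Thus, for all large $b$,
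$$-\varepsilon y_b\le X-x_0\le\varepsilon y_b,\qquad-\varepsilon y_b\le Y-y_b\le\varepsilon y_b\tag{9}$$
with $\mathbb P_{0,b,\theta}$-probability greater than $1-2\varepsilon$.

Let $\omega(\varepsilon)$ be the supremum of $|\langle(e+z')^*,x+z\rangle-\langle e^*,x\rangle|$ over $-\varepsilon e\le z,z'\le\varepsilon e$ and $-Ce\le x\le Ce$. Then $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. Mapping $y_b$ to $e$ shows that (9) implies
$$|\langle Y^*,X\rangle-\langle y_b^*,x_0\rangle|\le\omega(\varepsilon).$$
By (2), the invariant $\langle Y^*,X\rangle$ has the same law under $\mathbb P_{0,b,\theta_0}$ as under $\mathbb P_{0,b,\theta}$. So under $\mathbb P_{0,b,\theta_0}$, for large $b$, it lies in a deterministic interval of length $2\omega(\varepsilon)$ with probability greater than $1-2\varepsilon$.

Work under $\mathbb P_{0,b,\theta_0}$, and let $X'$ be a copy of $X$ independent of $(X,Y)$. Since $\varepsilon$ was arbitrary,
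$$\langle Y^*,X-X'\rangle\longrightarrow0\quad\text{in probability as }b\to\infty.\tag{10}$$

*Step 4: conclusion.* There is $C_1$ such that $x\le C_1\langle y^*,x\rangle y$ for all $x,y\in\Omega$. This holds at $y=e$ by compactness, and in general by invariance. For fixed $\xi\in\Phi\setminus\{0\}$ it gives
$$0<\langle\xi,e\rangle\le C_1\langle Y^*,e\rangle\langle\xi,Y\rangle .$$
By (6), $|Y^*|$ is almost surely bounded below by a positive constant. Hence (10) also holds for the unit vector $Y^*/|Y^*|$, which is independent of $X-X'$.

The law of $X-X'$ does not depend on $b$. So the continuous function $\zeta\mapsto\mathbb E\min(1,|\langle\zeta,X-X'\rangle|)$ has infimum $0$ on the unit sphere, and vanishes at some $\zeta$. Then $\langle\zeta,X\rangle$ is almost surely constant, a contradiction. ∎

## 5. Proof of Theorem 3

By Proposition 6 we may define
$$F(\theta)=m(\theta)^*\in\Omega^*,\qquad\Lambda(\theta)=DF(\theta)=H(m(\theta))\,\Sigma(\theta).$$
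We will show that $\Lambda$ is the identity.

*Step 1: three identities.* Let $I$ be a continuous invariant. Apply (2) to the invariant $I(X,Y/b)$ and let $b\to\infty$. By (5),
$$\text{the law of }I(X,m(\theta))\text{ under }\mathbb P_{a,0,\theta}\text{ does not depend on }\theta.\tag{11}$$
Take expectations with $a=0$, for $I=\delta(x)/\delta(y)$ and for $I=\langle y^*,x\rangle$. By (3) and (4),
$$\log\delta(m)+\psi=\text{const},\qquad\langle F,m_X\rangle=p,\tag{12}$$
where $p>0$ is a constant.

For $I=\langle H(y)x,x\rangle$, the expectation in (11) is
$$\langle H(m)(m_X+am),m_X+am\rangle+\operatorname{Tr}\big(H(m)(\Sigma_X+a\Sigma)\big).$$
The coefficient of $a$ is $2p+\operatorname{Tr}\Lambda$. Hence
$$\operatorname{Tr}\Lambda=\text{const}.\tag{13}$$

*Step 2: the flow of $F$.* The gradient of the first identity in (12) is $\Sigma F=m$. Applying $H(m)$ gives
$$\Lambda F=F.\tag{14}$$
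Along a solution of $\dot\theta=F(\theta)$ we thus have $\dot F=F$. The solution starting at $\theta$ is therefore $\theta+(\exp s-1)F(\theta)$, which stays in $\Omega^*$ for all $s\ge0$. Writing $\theta_t=\theta+tF(\theta)$, we obtain
$$F(\theta_t)=(1+t)F(\theta)\qquad(t\ge0).$$
By (12), $\frac d{dt}\log L_0(\theta_t)=-p/(1+t)$. Thus
$$L_0(\theta+tF(\theta))=(1+t)^{-p}L_0(\theta)\qquad(\theta\in\Omega^*,\ t\ge0).\tag{15}$$
So under $\mathbb P_{0,0,\theta}$ the variable $\langle F(\theta),X\rangle$ is gamma with shape $p$ and scale $1$.

Since $F(\theta)\in\Omega^*$, we have $|X|\le C_\theta\langle F(\theta),X\rangle$. This has two consequences. First, $0$ belongs to the support of $X$. Second, for fixed $\theta$,
$$\mathbb E_{0,0,\theta_t}|X|^2\le C_\theta^2\,p(p+1)(1+t)^{-2}.\tag{16}$$
Interchanging $X$ and $Y$ in Steps 1 and 2 gives (15) for $M_0$, with the same $F$ and some $q>0$. In particular, $0$ also belongs to the support of $Y$.

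*Step 3: $\Sigma$ is positive definite.* Suppose $\Sigma(\theta)\xi=0$. Then $\partial_\xi m(\theta)=0$. The nonnegative function $\langle\xi,\Sigma(\cdot)\xi\rangle=-\partial_\xi^2\psi$ vanishes at $\theta$, so its gradient vanishes there too. This says that $\partial_\xi^2m(\theta)=0$. Hence $\partial_\xi F(\theta)=\partial_\xi^2F(\theta)=0$.

Differentiating the logarithm of (15) twice in the direction $\xi$ now gives
$$\langle\xi,\Sigma_X(\theta_t)\xi\rangle=\langle\xi,\Sigma_X(\theta)\xi\rangle .$$
By (16), the left side tends to $0$ as $t\to\infty$. So $\langle\xi,X\rangle$ is almost surely constant, and nondegeneracy gives $\xi=0$.

*Step 4: $F$ is a translation.* Differentiating (14) and using the symmetry of second derivatives gives $\partial_F\Lambda=\Lambda-\Lambda^2$. Therefore
$$\partial_F\operatorname{Tr}\Lambda^j=j\,(\operatorname{Tr}\Lambda^j-\operatorname{Tr}\Lambda^{j+1}).$$
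With $j=1$, (13) shows that $\operatorname{Tr}\Lambda^2=\operatorname{Tr}\Lambda$ is constant. With $j=2$ we then get $\operatorname{Tr}\Lambda^3=\operatorname{Tr}\Lambda^2$. Hence
$$\operatorname{Tr}\big(\Lambda(\mathrm{Id}-\Lambda)^2\big)=0 .$$
As a product of two positive definite matrices, $\Lambda$ is diagonalizable with positive eigenvalues. So $\Lambda=\mathrm{Id}$, and
$$m(\theta)^*=\theta+\lambda\qquad(\theta\in\Omega^*)\tag{17}$$
for a constant vector $\lambda$. Letting $\theta\to0$ shows that $\lambda\in\overline{\Omega^*}$.

Suppose $\lambda\in\partial\Omega^*$. Then (1) with $a=1$, together with (C1), gives $\delta(m(\theta))\to\infty$ as $\theta\to0$. The law of $X$ under $\mathbb P_{0,0,\theta}$ converges to its original law. So $\delta(X)/\delta(m(\theta))\to0$ in probability. But by (11) this ratio has a fixed law on $(0,\infty)$. Hence $\lambda\in\Omega^*$.

*Step 5: the densities.* The function $\kappa(x)=\delta(x)e^{-\langle\lambda,x\rangle}1_\Omega(x)$ is bounded and continuous on $\mathbb R^n$. By (1), (17) and (12), its Laplace transform is $\gamma_2\delta(m)^2=\text{const}\cdot e^{-2\psi}$.

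Let $\mu$ be the law of $X$. Formula (3) with $a=2$ and uniqueness of Laplace transforms give
$$\delta(x)^2\,\mu(dx)=\text{const}\cdot(\mu*\kappa)(x)\,dx .$$
The function $\mu*\kappa$ is continuous. It is strictly positive on $\Omega$, because $0\in\operatorname{supp}\mu$. So $X$ has a continuous, strictly positive density on $\Omega$. Write it as $f_1(x)e^{-\langle\lambda,x\rangle}$.

By (15) and (17), the Laplace transform of $f_1$ satisfies $\hat f_1(s\tau)=s^{-p}\hat f_1(\tau)$ for $s\ge1$ and $\tau\in\lambda+\Omega^*$. Uniqueness and continuity give $f_1(sx)=s^{p-n}f_1(x)$ for all $s>0$.

The same argument applies to $Y$, with the same $\lambda$. ∎

## 6. Proof of Theorem 1

**Lemma 7.** *Let $f_1,f_2$ be continuous and positive on $\Omega$. If $\Gamma=\Gamma(f_1,f_2)$ has an orbit of positive Lebesgue measure in $\Omega$, then $\Gamma$ contains a triangular group.*

*Proof.* The group $\Gamma$ is closed in $GL_n(\mathbb R)$, so it is a Lie group with countably many components. Hence its identity component $\Gamma^0$ has an orbit of positive measure. The orbit map has constant rank, which must be $n$ by Sard's theorem. So this orbit is open. Since $\Gamma^0$ acts by isometries of the metric $H$, the orbit contains a ball of one fixed radius around each of its points. It is therefore also closed in $\Omega$. Thus $\Gamma^0$ is transitive.

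Write $f_i\circ h=\chi_i(h)f_i$ for $h\in\Gamma$. The $\chi_i$ are continuous characters, hence smooth. Let $\mathfrak h$ be the Lie algebra of $\Gamma$, and consider the real algebraic group
$$A=\{g\in GL_n(\mathbb R):\ g\mathfrak hg^{-1}=\mathfrak h,\ \ d\chi_i(gZg^{-1})=d\chi_i(Z)\text{ for }Z\in\mathfrak h,\ i=1,2\}.$$
It contains $\Gamma^0$. Each $g\in A$ normalizes $\Gamma^0$, so $g\Omega=\Gamma^0ge$. This equals $\Omega$ when $g$ is near the identity. Hence $A^0\subset G$.

For $g\in A^0$ and $h\in\Gamma^0$,
$$f_i(ghx)=\chi_i(ghg^{-1})f_i(gx)=\chi_i(h)f_i(gx).$$
So $(f_i\circ g)/f_i$ is $\Gamma^0$-invariant, and therefore constant. This proves that $A^0=\Gamma^0$.

By (C4), $\Gamma^0=TC$ with $T$ connected and triangular and $C$ compact. Averaging an orbit of $C$ gives a point $x\in\Omega$ fixed by $C$. Then $Tx=\Gamma^0x=\Omega$. ∎

*Proof of Theorem 1.* Suppose that $X,Y$ have densities $f_i(x)e^{-\langle\lambda,x\rangle}$. Pass to the variables $(X,V)$. Then, for each fixed $v$, substitute $x=w(v)u$. This substitution is linear, with Jacobian $\delta(v)$, so only measurability of $w$ is needed. We find that $(U,V)$ has density
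$$\delta(v)e^{-\langle\lambda,v\rangle}\,f_1(w(v)u)\,f_2(w(v)(e-u))\tag{18}$$
on $\mathcal D\times\Omega$, where $\mathcal D=\Omega\cap(e-\Omega)$.

If (a) and (b) hold, then $f_i(w(v)x)=f_i(v)f_i(kx)/f_i(ke)$ for almost every $v$ and all $x$. So (18) factorizes, and $U,V$ are independent.

Conversely, suppose $U,V$ are independent. Theorem 3 provides $\lambda\in\Omega^*$ and continuous, positive, homogeneous $f_1,f_2$, and (18) factorizes almost everywhere. By Fubini's theorem and continuity in $u$, there is a set $\Omega'\subset\Omega$ of full measure with the following property. For fixed $v_0\in\Omega'$, $k=w(v_0)$ and every $v\in\Omega'$,
$$f_1(w(v)u)\,f_2(w(v)(e-u))=c(v)\,f_1(ku)\,f_2(k(e-u))\qquad\text{for all }u\in\mathcal D .$$

As in [K2], put $u=\varepsilon x$ with $x\in\Omega$, cancel the power of $\varepsilon$, and let $\varepsilon\to0$. This gives
$$f_1(w(v)x)\,f_2(v)=c(v)\,f_1(kx)\,f_2(v_0).$$
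The choice $u=e-\varepsilon x$ gives the corresponding identity for $f_2$. Hence $w(v)k^{-1}\in\Gamma(f_1,f_2)$ for all $v\in\Omega'$, which is (b).

Since $w(v)k^{-1}v_0=v$, the orbit of $v_0$ under $\Gamma(f_1,f_2)$ contains $\Omega'$. By Lemma 7, $f_1$ and $f_2$ are power functions for one triangular group. This is (a). ∎

## 7. Symmetric cones

We use the standard Jordan algebra facts in [FK, Ch. III–VII].

*Proof of Corollary 2.* If $f_1,f_2$ are multiples of powers of $\det$, then $\Gamma(f_1,f_2)=G$. So Wishart pairs with a common $\lambda$ are solutions for every algorithm.

(ii) The Cholesky algorithm of $T$ is continuous, has image $T$, and satisfies $w(e)=\mathrm{Id}$. Cosets of $\Gamma(f_1,f_2)$ are closed, so condition (b) is equivalent to $T\subset\Gamma(f_1,f_2)$. This argument works on every homogeneous cone.

(iii) Fix a Jordan frame $c_1,\dots,c_r$ and $1\le j<r$. Put $c=c_1+\dots+c_j$ and
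$$\mathcal F_j=\{z\in\overline\Omega:P(c)z=0\}=\{z\in\overline\Omega:\Delta_j(x+z)=\Delta_j(x)\text{ for all }x\in\Omega\}.$$
Every face other than $\{0\}$ and $\overline\Omega$ has this form for some frame and some $j$. We claim that for $g\in G$,
$$(\Delta_j\circ g)/\Delta_j\text{ is constant}\iff g\mathcal F_j=\mathcal F_j.\tag{19}$$

The forward implication follows from the second description of $\mathcal F_j$. For the converse, write $g=tk$, with $t$ in the triangular group of the frame and $ke=e$. The map $t$ multiplies $\Delta_j$ by a constant, so it preserves $\mathcal F_j$. Hence $k$ is a Jordan automorphism preserving $\mathcal F_j$. It fixes the unit $e-c$ of the subalgebra $\operatorname{span}\mathcal F_j$, so it fixes $c$ and preserves $\Delta_j$. This proves (19).

Suppose that $w(v)\mathcal F=\mathcal F_j$ almost everywhere. By (19), condition (b) holds for $f_1,f_2$ both proportional to $\Delta_j$. This gives a non-Wishart solution.

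Conversely, consider a non-Wishart solution. By Theorem 1, one of the $f_i$ is proportional to $\prod_l\Delta_l^{\rho_l}$, with $\rho_j\ne0$ for some $j<r$. Every $g\in\Gamma(f_1,f_2)$ preserves the rational form $\sum_l\rho_l\,d\Delta_l/\Delta_l$. The polynomial $\Delta_l$ is irreducible of degree $l$, being the determinant of a simple Jordan algebra of rank $l$. Comparing reduced denominators shows that $\Delta_j\circ g$ is a multiple of $\Delta_j$. By (19) and (b), $w(v)k^{-1}\mathcal F_j=\mathcal F_j$ almost everywhere.

(i) Suppose that $P(v^{1/2})\mathcal F$ is almost everywhere constant. By continuity, and since $P(e)=\mathrm{Id}$, every $P(x)$ with $x\in\Omega$ preserves $\operatorname{span}\mathcal F$. The derivative of $P$ at $e$ in the direction $z$ is twice the Jordan multiplication by $z$. So $\operatorname{span}\mathcal F$ is an ideal. By simplicity, $\mathcal F$ is $\{0\}$ or $\overline\Omega$. Now apply (iii). ∎

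For Corollary 4 we use the theorem of Furstenberg [Fu] and Karpelevič [Ka] that positive joint eigenfunctions on a symmetric space of noncompact type are Poisson integrals of positive measures. Applied to $\{x\in\Omega:\det x=1\}$, it says the following. If $f$ is continuous, positive and homogeneous on $\Omega$, and for some function $\phi$
$$\int_Kf(gkz)\,dk=f(ge)\,\phi(z)\qquad(g\in G^0,\ z\in\Omega),\tag{20}$$
then $f(x)=\int_K\Delta_s(kx)\,\sigma(dk)$ for some $s\in\mathbb R^r$ and some finite positive measure $\sigma$.

*Proof of Corollary 4.* The roots are the eigenvalues of $P(V^{-1/2})X$. By the spectral theorem they determine the $G$-orbit of $(X,Y)$. So their independence of $V$ is condition (L).

Assume (L), and use the notation of Section 5. Suppose $ge=m(\theta)$. By (17), under $\mathbb P_{0,0,\theta}$ the variable $g^{-1}X$ has density proportional to $f_1(gz)e^{-\langle e^*,z\rangle}$. Its eigenvalues are a continuous invariant of $(X,m(\theta))$, so by (11) their law does not depend on $\theta$. Hence $z\mapsto\int_Kf_1(gkz)\,dk$ is proportional to one fixed function.

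By (17) and (C2), the range of $m$ contains all sufficiently small multiples of any point of $\Omega$. Since $f_1$ is homogeneous, the proportionality holds for every $g\in G^0$. Evaluating at $z=e$ gives (20), and so $X$ has the stated density.

Conversely, a density of the stated form is a mixture, over $k\in K$, of the Riesz densities proportional to $\Delta_s(kx)e^{-\langle\lambda,x\rangle}$. Take $Y$ independent, with density proportional to $e^{-\langle\lambda,y\rangle}$ on $\Omega$. Condition on $k$ and use the Cholesky algorithm of the corresponding frame. By (18), the quotient is independent of $V$ and has density proportional to $\Delta_s(ku)$ on $\mathcal D$. The law of its eigenvalues does not depend on $k$. So the roots are independent of $(k,V)$, and in particular of $V$. ∎

## References

[BW] K. Bobecka and J. Wesołowski, The Lukacs–Olkin–Rubin theorem without invariance of the "quotient", *Studia Math.* 152 (2002), 147–160.

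[Bo] I. Boutouria, Characterization of the Wishart distribution on homogeneous cones in the Bobecka and Wesolowski way, *Comm. Statist. Theory Methods* 38 (2009), 2552–2566.

[BHM] I. Boutouria, A. Hassairi and H. Massam, Extension of the Olkin and Rubin characterization to the Wishart distribution on homogeneous cones, *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* 14 (2011), 591–611.

[CL] M. Casalis and G. Letac, The Lukacs–Olkin–Rubin characterization of Wishart distributions on symmetric cones, *Ann. Statist.* 24 (1996), 763–786.

[FK] J. Faraut and A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

[Fu] H. Furstenberg, Translation-invariant cones of functions on semi-simple Lie groups, *Bull. Amer. Math. Soc.* 71 (1965), 271–326.

[Gs] E. Gselmann, The Lukács–Olkin–Rubin theorem on symmetric cones, arXiv:1310.7344.

[HLZ] A. Hassairi, S. Lajmi and R. Zine, A characterization of the Riesz probability distribution, *J. Theoret. Probab.* 21 (2008), 773–790.

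[Ka] F. I. Karpelevič, The geometry of geodesics and the eigenfunctions of the Beltrami–Laplace operator on symmetric spaces, *Trans. Moscow Math. Soc.* 14 (1965), 51–199.

[K1] B. Kołodziejek, The Lukacs–Olkin–Rubin theorem on symmetric cones through Gleason's theorem, *Studia Math.* 217 (2013); arXiv:1206.6091.

[K2] B. Kołodziejek, The Lukacs–Olkin–Rubin theorem on symmetric cones without invariance of the "quotient", *J. Theoret. Probab.* 29 (2016); arXiv:1403.0236.

[Lu] E. Lukacs, A characterization of the gamma distribution, *Ann. Math. Statist.* 26 (1955), 319–324.

[OR] I. Olkin and H. Rubin, A characterization of the Wishart distribution, *Ann. Math. Statist.* 33 (1962), 1272–1280.

[TT] V. A. Truong and L. Tunçel, Geometry of homogeneous convex cones, duality mapping, and optimal self-concordant barriers, *Math. Program.* 100 (2004), 295–316.

[V1] È. B. Vinberg, The Morozov–Borel theorem for real Lie groups, *Soviet Math. Dokl.* 2 (1961), 1416–1419.

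[V2] È. B. Vinberg, The theory of convex homogeneous cones, *Trans. Moscow Math. Soc.* 12 (1963), 340–403.
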